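\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem{setup}[thm]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stab}{\operatorname{Stab}}

\title[A Kneser theorem for matchings]{A Kneser theorem for matchings and optimal certificates in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Label the edges of a hypergraph by elements of an abelian group. Let $\Sigma$ be the set of sums of its matchings, and let $K$ be the stabiliser of $\Sigma$. We prove that the union of some $|\Sigma|/|K|-1$ or fewer edges meets every edge whose label is outside $K$. The bound is sharp, and it extends to arbitrary simplicial complexes. We deduce a conjecture of Keevash, Knox and Mycroft: a large $k$-graph of minimum codegree at least $(1/k+\gamma)n$ with no perfect matching has an arithmetic obstruction whose exceptional edges are covered by $k(k-3)$ vertices. More generally, for $2\le m<k$ and minimum codegree $\delta n$ with $1/(m+1)<\delta<1/m$, we show that the best possible bound is exactly $k(m-2)$.
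\end{abstract}

\maketitle

\section{Introduction}

A graph with no perfect matching always has a short reason for this, by Tutte's theorem~\cite{Tutte}. For $k$-uniform hypergraphs ($k$-graphs) with $k\ge3$ no such theorem is expected, since the problem is NP-complete~\cite{Karp}. In dense hypergraphs, however, short reasons do exist, and they are arithmetic in nature. This paper determines exactly how short they can be. The answer comes from a theorem on sums in abelian groups which needs no density assumption.

\subsection{Minimum degree conditions}
Let $H$ be a $k$-graph on $n$ vertices, where $k\mid n$. We write $d_H(A)$ for the number of edges containing a set $A$, and $\delta_\ell(H)$ for the minimum of $d_H(A)$ over all $\ell$-sets $A$. The parameter $\delta_{k-1}(H)$ is the \emph{minimum codegree}.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the exact codegree, roughly $n/2$, that forces a perfect matching for large $n$. Szyma\'nska~\cite{Szy} showed that the decision problem remains NP-complete for codegree $\delta n$ when $\delta<1/k$. Building on the geometric theory of Keevash and Mycroft~\cite{KM}, Keevash, Knox and Mycroft~\cite{KKM} gave a polynomial-time algorithm for every $\delta>1/k$. Han~\cite{Han} then dealt with $\delta=1/k$. Extensions to other degree conditions and to tilings were obtained by Han and Treglown~\cite{HT} and by Gan and Han~\cite{GH}.

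We use the following hypotheses from~\cite{KKM}. They hold, for a suitable $\gamma$, whenever $\delta_{k-1}(H)\ge\delta n$ for a fixed $\delta>1/k$ and $n$ is large.

\begin{setup}\label{setup}
Let $k\ge3$ and $1/n\ll\eps\ll\gamma\ll1/k$, with $k\mid n$. The $k$-graph $H$ has $n$ vertices and $\delta_1(H)\ge\gamma n^{k-1}$, and $d_H(A)\ge(1/k+\gamma)n$ for all but at most $\eps n^{k-1}$ sets $A$ of size $k-1$.
\end{setup}

\subsection{Divisibility barriers and certificates}
The basic obstruction to a perfect matching is parity: every edge meets some set of odd size in an even number of vertices. Other groups give similar obstructions, and these may survive the addition of some exceptional edges. The next definition covers all these cases. It is equivalent to the definition by lattices in~\cite{KKM}; see Section~\ref{sec:lattices}.

\begin{defin}\label{def:cert}
Let $H$ be a $k$-graph with vertex set $V$, where $k$ divides $|V|$.
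\begin{enumerate}[(i)]
\item A \emph{labelling} $(G,f,g)$ consists of a finite abelian group $G$, a map $f:V\to G$ and an element $g\in G$. Its \emph{order} is $|G|$.
\item The \emph{residue} of a set $A\sub V$ of size divisible by $k$ is
\[ r(A)=\sum_{v\in A}f(v)-\frac{|A|}{k}\,g. \]
An edge is \emph{exceptional} if its residue is non-zero.
\item The labelling is \emph{soluble} if $H$ has a matching $M$, possibly empty, with $r(V\sm V(M))=0$. Otherwise it is \emph{insoluble}.
\item A \emph{$C$-certificate} is an insoluble labelling of order at most $k-1$ for which some set of at most $C$ vertices meets every exceptional edge.
\end{enumerate}
\end{defin}

If $H$ has a perfect matching then every labelling is soluble, so there is no certificate. The main structural theorem of~\cite{KKM} is a converse: under Setup~\ref{setup}, a $k$-graph with no perfect matching has a $2k(k-3)$-certificate.

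\subsection{Main structural results}
Keevash, Knox and Mycroft conjectured \cite[Conjecture 10.3]{KKM} that the factor $2$ can be removed, and gave an example showing that nothing more is possible. Their argument gives the conjectured bound for labellings of prime order \cite[Remark 8.10]{KKM}. To our knowledge the general case has remained open. We prove it.

\begin{thm}\label{thm:conj}
Under Setup~\ref{setup}, the $k$-graph $H$ has no perfect matching if and only if it has a $k(k-3)$-certificate.
\end{thm}

As the codegree rises from $n/k$ to $n/2$, the certificates become smaller. The next theorem gives their optimal size on each interval between consecutive unit fractions.

\begin{thm}\label{thm:stair}
Fix integers $2\le m<k$ and a real $\gamma>0$, and let $n$ be a sufficiently large multiple of $k$.
\begin{enumerate}[(i)]
\item Every $k$-graph on $n$ vertices with minimum codegree at least $(1/(m+1)+\gamma)n$ and no perfect matching has a $k(m-2)$-certificate of order at most $m$.
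\item Some $k$-graph on $n$ vertices with minimum codegree at least $n/m-k-1$ has no perfect matching, and has no $C$-certificate for any $C<k(m-2)$.
\end{enumerate}
\end{thm}

These results make the characterisation in~\cite{KKM} optimal. They do not enlarge the class of hypergraphs on which the decision problem is known to be tractable. We also quote from~\cite{KKM}, rather than reprove, the fact that some labelling is insoluble when there is no perfect matching. What is new is the passage from such a labelling to an optimal certificate.

\subsection{A Kneser theorem for complexes}
A \emph{complex} $\Delta$ on a finite ground set $X$ is a non-empty family of subsets of $X$, called \emph{faces}, that is closed under taking subsets. Elements of $X$ need not lie in any face. Given an abelian group $G$ and a map $w:X\to G$, write
\[ w(F)=\sum_{x\in F}w(x)\qquad\text{and}\qquad\Sigma(\Delta)=\{w(F):F\in\Delta\}. \]
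The \emph{stabiliser} of a set $A\sub G$ is the subgroup $\Stab(A)=\{a\in G:A+a=A\}$.

\begin{defin}
A set $U\sub X$ \emph{blocks} $x\in X$ if there is a face $F\sub U$ such that either $x\in F$ or $F\cup\{x\}\notin\Delta$.
\end{defin}

The set $U$ is not required to be a face. Our main theorem is as follows.

\begin{thm}\label{thm:kneser}
Let $\Delta$ be a complex on $X$, let $G$ be an abelian group and let $w:X\to G$. Put $\Sigma=\Sigma(\Delta)$ and $K=\Stab(\Sigma)$. Then some set $U\sub X$ with
\[ |U|\le |\Sigma|/|K|-1 \]
blocks every $x\in X$ with $w(x)\notin K$.
\end{thm}

The matchings of a hypergraph form a complex on its edge set, and an edge blocked by $U$ must intersect a member of $U$. So we have the following special case.

\begin{coro}\label{cor:match}
Let the edges of a finite hypergraph be non-empty and labelled by elements of an abelian group. Let $\Sigma$ be the set of sums of its matchings and let $K=\Stab(\Sigma)$. Then there are at most $|\Sigma|/|K|-1$ edges whose union meets every edge with label outside $K$.
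\end{coro}

If every subset of $X$ is a face, then $U$ blocks only its own elements. Theorem~\ref{thm:kneser} then says that a sequence has at most $|\Sigma|/|K|-1$ terms outside the stabiliser of its set of subsequence sums. This is a standard consequence of Kneser's addition theorem~\cite{Kneser}, and it explains our terminology. The point of Theorem~\ref{thm:kneser} is that the same bound holds under arbitrary hereditary restrictions on which terms may be used together.

Addition theorems for bases of matroids were studied by Schrijver and Seymour~\cite{SS} and by DeVos, Goddyn and Mohar~\cite{DGM}. Those results concern sums of a fixed number of terms and rely on an exchange property, which matchings lack. The closest earlier result is \cite[Lemma 8.16]{KKM}, which is responsible for the bound $2k(k-3)$. We borrow two ideas from there: descending through a chain of subgroups, and shortening a sum by the pigeonhole principle.

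\subsection{Contents and notation}
Section~\ref{sec:outline} explains the strategy, and Section~\ref{sec:prelim} collects preliminaries. Theorem~\ref{thm:kneser} is proved in Section~\ref{sec:key}. In Section~\ref{sec:structure} we deduce Theorems~\ref{thm:conj} and~\ref{thm:stair}(i), and in Section~\ref{sec:tight} we prove Theorem~\ref{thm:stair}(ii). Section~\ref{sec:conc} contains some further consequences.

For a matching $M$, we write $V(M)$ for the set of vertices it covers. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Numbered references to~\cite{KKM} follow its arXiv version.

\section{Outline of the proof}\label{sec:outline}

By passing to a quotient we may assume that $\Sigma$ has trivial stabiliser. We then need a blocking set of size less than $|\Sigma|$.

It is natural to grow a face greedily, adding an element whenever it creates a new subset sum. When this process stops, the labels of all unblocked elements lie in the stabiliser of the set of subset sums. In a group of prime order that finishes the proof. In general the stabiliser may be a non-trivial subgroup, and one must start again with another face to block the elements labelled by that subgroup. This is the route taken in~\cite{KKM}. Elements with labels in a small subgroup may then be paid for at several levels of the chain, which contributes to the loss of a factor $2$.

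We avoid greedy choices. Instead we apply the theorem inductively to a link of $\Delta$, using the stabiliser of the set of \emph{all} sums in that link. The inductive bound then counts cosets of this stabiliser, and not group elements.

To keep the accounts, let $N(L)$ be the number of cosets of a subgroup $L$ that meet $\Sigma$. The key lemma shows that, for subgroups $L\sub\Sigma$, the elements with non-zero labels in $L$ can be blocked at a cost of $|\Sigma|-N(L)$. Each step from $L$ down to a smaller subgroup $L'$ costs at most $N(L')-N(L)$, so the costs telescope.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sums and links}
Every set $\Sigma(\Delta)$ is finite and contains $0$. Hence its stabiliser is a finite subgroup contained in $\Sigma(\Delta)$, and $\Sigma(\Delta)$ is a union of cosets of that subgroup.

For a face $F$ and a set $Y\sub X\sm F$, the \emph{link of $F$ on $Y$} is the complex
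\[ \Delta(F,Y)=\{F'\sub Y:F\cup F'\in\Delta\}, \]
with ground set $Y$ and the same labels.

\begin{prop}\label{prop:link}
Let $\Delta'=\Delta(F,Y)$.
\begin{enumerate}[(i)]
\item If $F_0\sub F$ then $w(F_0)+\Sigma(\Delta')\sub\Sigma(\Delta)$.
\item If $U\sub Y$ blocks $x\in Y$ in $\Delta'$, then $F\cup U$ blocks $x$ in $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
If $F'\in\Delta'$ then $F_0\cup F'$ is a face of $\Delta$ with sum $w(F_0)+w(F')$, which gives (i). For (ii), take a face $F'\sub U$ of $\Delta'$ showing that $x$ is blocked. Then $F\cup F'$ is a face of $\Delta$, and either $x\in F'$ or $F\cup F'\cup\{x\}\notin\Delta$.
\end{proof}

\subsection{Labellings and lattices}\label{sec:lattices}
Residues add over disjoint sets. So a labelling is soluble precisely when $r(V)=\sum_{e\in M}r(e)$ for some matching $M$. In that case we may take $|M|\le|G|-1$. Indeed, if $M$ is larger then two of its partial sums coincide, and the edges between them can be deleted.

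The certificates of~\cite{KKM} are defined through \emph{full pairs}. A full pair consists of a partition of $V$ into $d\le k-1$ possibly empty parts and a \emph{full edge-lattice} $L\sub\Z^d$. By \cite[Lemma 6.6 and Theorem 6.7]{KKM}, the full edge-lattices are exactly those obtained as follows. Identify the $d$ coordinates with the elements of an abelian group $G$ of order $d$, choose $g\in G$, and let
\[ L=\Big\{\mathbf{i}\in\Z^G:\ k\ \text{divides}\ \sum_{a\in G}i_a,\ \text{ and }\ \sum_{a\in G}i_a\,a=\Big(\frac1k\sum_{a\in G}i_a\Big)g\Big\}. \]
Label each vertex by the element corresponding to its part. If $k$ divides $|A|$, then the vector of intersection sizes of $A$ with the parts lies in $L$ if and only if $r(A)=0$.

Thus full pairs correspond to labellings of order at most $k-1$. Solubility is defined in~\cite{KKM} using matchings of size at most $d-1$, and we saw above that this is no restriction. So Definition~\ref{def:cert} agrees with the one used there. In our language, the theorem that we need from~\cite{KKM} reads as follows.

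\begin{thm}[{\cite[Theorem 8.1]{KKM}}]\label{thm:KKM}
Under Setup~\ref{setup}, if $H$ has no perfect matching then it has an insoluble labelling of order at most $k-1$.
\end{thm}

\section{The key lemma}\label{sec:key}

We prove Theorem~\ref{thm:kneser} by induction on the size of the ground set. The following lemma is the main part of the inductive step.

\begin{lemma}\label{lem:key}
Let $\Delta$ be a complex on $X$ with labels $w:X\to G$, and suppose that $\Sigma=\Sigma(\Delta)$ has trivial stabiliser. Assume that Theorem~\ref{thm:kneser} holds for all complexes with fewer than $|X|$ ground elements. For a subgroup $L$ of $G$, let $N(L)$ be the number of $L$-cosets that meet $\Sigma$.

Then for every subgroup $L\sub\Sigma$ there is a set $U_L\sub X$ with
\[ |U_L|\le|\Sigma|-N(L) \]
that blocks every $x$ with $w(x)\in L\sm\{0\}$.
\end{lemma}

\begin{proof}
We use induction on $|L|$. For $L=\{0\}$ take $U_L=\emptyset$. Now suppose that $L\ne\{0\}$. Call an $L$-coset \emph{complete} if it is contained in $\Sigma$.

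\medskip\noindent\textbf{Step 1: Reaching an incomplete coset.}
Since $\Stab(\Sigma)$ is trivial, $\Sigma$ is not a union of $L$-cosets. So there is a face $F$ for which the coset $Q=w(F)+L$ is not complete. Choose such a face $F=\{x_1,\dots,x_t\}$ with $t$ as small as possible. As $L\sub\Sigma$, we have $t\ge1$.

For $0\le i\le t$, let $Q_i=w(\{x_1,\dots,x_i\})+L$, so that $Q_t=Q$. The minimality of $t$ shows that $Q_0,\dots,Q_{t-1}$ are complete. It also shows that $Q_0,\dots,Q_t$ are distinct: if $Q_i=Q_j$ with $i<j$, then deleting $x_{i+1},\dots,x_j$ from $F$ leaves a smaller face with sum in $Q$.

\medskip\noindent\textbf{Step 2: Applying the theorem to a link.}
Let $Y=\{x\in X\sm F:w(x)\in L\}$, and put
\[ \Delta'=\Delta(F,Y),\qquad\Sigma'=\Sigma(\Delta'),\qquad L'=\Stab(\Sigma'),\qquad a=|\Sigma'|/|L'|. \]
We have $L'\sub\Sigma'\sub L$, and Proposition~\ref{prop:link}(i) gives
\begin{equation}\label{eq:inQ}
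w(F)+\Sigma'\sub\Sigma\cap Q.
\end{equation}
Since $Q$ is not complete, $\Sigma'\ne L$. Hence $L'$ is a proper subgroup of $L$. In particular $L'\sub\Sigma$, and by induction on $|L|$ the set $U_{L'}$ exists.

As $F\ne\emptyset$, we have $|Y|<|X|$. So Theorem~\ref{thm:kneser} applies to $\Delta'$. It gives a set $U'\sub Y$ with $|U'|\le a-1$ that blocks, in $\Delta'$, every element of $Y$ with label outside $L'$. Define
\[ U_L=F\cup U'\cup U_{L'}. \]

Consider any $x$ with $w(x)\in L\sm\{0\}$. If $w(x)\in L'$ then $U_{L'}$ blocks $x$. If $x\in F$ then $F$ blocks $x$. In the remaining case $x\in Y$ and $w(x)\notin L'$, so $F\cup U'$ blocks $x$ by Proposition~\ref{prop:link}(ii). Thus $U_L$ blocks all the required elements.

\medskip\noindent\textbf{Step 3: Counting cosets.}
For each $L$-coset $R$ that meets $\Sigma$, let $n_R\ge1$ be the number of $L'$-cosets that meet $\Sigma\cap R$. Then
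\[ N(L')-N(L)=\sum_R(n_R-1). \]
Each of the complete cosets $Q_0,\dots,Q_{t-1}$ has $n_R=|L|/|L'|\ge2$. The set $w(F)+\Sigma'$ is a union of $a$ cosets of $L'$, so $n_Q\ge a$ by~\eqref{eq:inQ}. These $t+1$ cosets of $L$ are distinct, and therefore
\[ N(L')-N(L)\ge t+(a-1). \]
It follows that
\[ |U_L|\le t+(a-1)+|\Sigma|-N(L')\le|\Sigma|-N(L).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
We may assume that the theorem holds for all smaller ground sets. Replace $G$ by $G/K$ and compose $w$ with the quotient map. The new set of sums has size $|\Sigma|/|K|$ and trivial stabiliser, and its non-zero labels are the images of the labels outside $K$. So we may assume that $K=\{0\}$. We must block all elements with non-zero labels, using at most $|\Sigma|-1$ elements.

If no such element forms a face by itself, then $U=\emptyset$ blocks them all. This includes the case $X=\emptyset$. Otherwise choose $v\in X$ with $\{v\}\in\Delta$ and $w(v)\ne0$. Put
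\[ \Delta'=\Delta(\{v\},X\sm\{v\}),\qquad\Sigma'=\Sigma(\Delta'),\qquad L=\Stab(\Sigma'),\qquad a=|\Sigma'|/|L|. \]
By Proposition~\ref{prop:link}(i), both $\Sigma'$ and $\Sigma'+w(v)$ are contained in $\Sigma$. If $\Sigma'=\Sigma$ then $w(v)$ stabilises $\Sigma$, which is impossible. So $\Sigma'$ is a proper subset of $\Sigma$. It is also a union of $a$ cosets of $L$, and hence
\begin{equation}\label{eq:first}
N(L)\ge a+1.
\end{equation}

By induction, some set $U'$ of size at most $a-1$ blocks, in $\Delta'$, every element of $X\sm\{v\}$ with label outside $L$. Since $L\sub\Sigma'\sub\Sigma$, Lemma~\ref{lem:key} provides a set $U_L$. By Proposition~\ref{prop:link}(ii), the set $U=\{v\}\cup U'\cup U_L$ blocks every element with a non-zero label. Finally, \eqref{eq:first} gives
\[ |U|\le1+(a-1)+|\Sigma|-N(L)\le|\Sigma|-1.\qedhere \]
\end{proof}

\section{Proofs of the structure theorems}\label{sec:structure}

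\subsection{From labellings to certificates}
Given a labelling $(G,f,g)$ and a subgroup $K$ of $G$, reducing $f$ and $g$ modulo $K$ gives a \emph{quotient labelling} with group $G/K$. The next lemma holds in every $k$-graph.

\begin{lemma}\label{lem:quot}
Every insoluble labelling $(G,f,g)$ of a $k$-graph $H$ has an insoluble quotient, with group $G/K$ say, whose exceptional edges are all met by a set of at most $k(|G/K|-2)$ vertices.
\end{lemma}

\begin{proof}
Label each edge by its residue. Let $\Sigma$ be the set of sums of matchings, and let $K=\Stab(\Sigma)$. Insolubility means that $r(V)\notin\Sigma$. As $\Sigma$ is a union of $K$-cosets, it is disjoint from $r(V)+K$. So the quotient labelling modulo $K$ is insoluble, and $|\Sigma|/|K|\le|G/K|-1$.

The exceptional edges of the quotient are those with residue outside $K$. By Corollary~\ref{cor:match}, they all meet the union of some $|G/K|-2$ or fewer edges.
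\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
A certificate rules out a perfect matching. Conversely, if $H$ has no perfect matching then Theorem~\ref{thm:KKM} gives an insoluble labelling of order at most $k-1$. By Lemma~\ref{lem:quot}, one of its quotients is a $k(k-3)$-certificate.
\end{proof}

\subsection{Larger codegrees}
For Theorem~\ref{thm:stair}(i) we need to bound the order of the group as well.

\begin{proof}[Proof of Theorem~\ref{thm:stair}(i)]
Since $m+1\le k$, Theorem~\ref{thm:KKM} applies to $H$. Choose an insoluble labelling $(G,f,g)$ of minimum order, so that $|G|\le k-1$. By minimality, the subgroup $K$ in Lemma~\ref{lem:quot} is trivial. Hence some set $S$ of at most $k(|G|-2)$ vertices meets every exceptional edge. It suffices to prove that $|G|\le m$.

\medskip\noindent\textbf{Step 1: The labels outside $S$ form a small coset.}
Let $P=f(V\sm S)$. Let $Q\sub P$ consist of the labels that appear on at least $(1/(m+1)+\gamma/2)n$ vertices of $V\sm S$. Then $|Q|\le m$.

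For a $(k-1)$-set $T\sub V\sm S$, every vertex outside $S$ that forms an edge with $T$ has label $g-\sum_{v\in T}f(v)$. As $|S|$ is bounded and $n$ is large, the codegree assumption gives
\begin{equation}\label{eq:large}
g-\sum_{v\in T}f(v)\in Q.
\end{equation}
In particular $Q\neq\emptyset$; fix $q\in Q$. For any $p\in P$ and $q'\in Q$, we can choose $T$ to consist of a vertex labelled $p$, a vertex labelled $q'$ and $k-3$ further vertices labelled $q$. So \eqref{eq:large} implies that
\[ g-(k-3)q-(P+Q)\sub Q, \]
and hence $|P+Q|\le|Q|$. Since $Q\sub P$ and $|P|\le|P+Q|$, we deduce that $P=Q$ and $|Q+Q|=|Q|$.

The set $G_0=Q-q$ contains $0$ and satisfies $|G_0+G_0|=|G_0|$. So it is closed under addition, and is a subgroup of order at most $m$. Subtract $q$ from every vertex label and subtract $kq$ from $g$; this changes no residue. We may therefore assume that $f(V\sm S)=G_0$. Then \eqref{eq:large} shows that $g\in G_0$.

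\medskip\noindent\textbf{Step 2: Relabelling $S$.}
By the codegree assumption, each $v\in S$ lies in $\Omega(n^{k-1})$ edges that contain no other vertex of $S$. By the pigeonhole principle, there is a family $E_v$ of $\Omega(n^{k-1})$ such edges in which the labels of the other $k-1$ vertices always have the same sum $b_v\in G_0$.

Define $f'(v)=g-b_v$ for $v\in S$, and $f'(v)=f(v)$ for $v\notin S$. Then $(G_0,f',g)$ is a labelling. Write $r'$ for its residue function. Every edge in each $E_v$ has $r'$-residue zero.

Suppose that this labelling is soluble. Take a matching $M$ with $|M|\le|G_0|-1$ and $r'(V\sm V(M))=0$. For each $v\in S\sm V(M)$ in turn, add to $M$ an edge of $E_v$ disjoint from all edges chosen so far. This is possible, because those edges cover a bounded number of vertices, not including $v$, and so meet only $O(n^{k-2})$ members of $E_v$.

The resulting matching $M'$ covers $S$, and $r'(V\sm V(M'))=0$. Since $f$ and $f'$ agree outside $S$, we also have $r(V\sm V(M'))=0$. This contradicts the insolubility of $(G,f,g)$.

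Thus $(G_0,f',g)$ is insoluble. By minimality $G=G_0$, and so $|G|\le m$.
\end{proof}

\section{Tightness}\label{sec:tight}

The following construction adapts \cite[Construction 10.4]{KKM}, which deals with $m=k-1$.

\begin{construct}\label{con}
Let $2\le m<k$, and let $V$ be a set of size $n$, a large multiple of $k$. Choose $f:V\to\Z_m$ so that every label appears on at least $n/m-2$ vertices and
\[ \sum_{v\in V}f(v)+n/k=-1\quad\text{in }\Z_m. \]
(Start with classes as equal as possible, and change at most one label.) Fix a set $B$ of $k(m-1)-1$ vertices labelled $0$. Let $H$ be the $k$-graph whose edges are
\begin{enumerate}[(i)]
\item the $k$-sets whose labels sum to $-1$, which we call \emph{ordinary}, and
\item the $k$-subsets of $B$.
\end{enumerate}
\end{construct}

\begin{proof}[Proof of Theorem~\ref{thm:stair}(ii)]
Let $H$ be as in Construction~\ref{con}. Every $(k-1)$-set forms an ordinary edge with each other vertex of one label class. So $\delta_{k-1}(H)\ge n/m-k-1$.

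In the labelling $(\Z_m,f,-1)$, ordinary edges have residue $0$, edges inside $B$ have residue $1$, and $V$ has residue $m-1$. A matching has at most $m-2$ edges inside $B$. So this labelling is insoluble, and $H$ has no perfect matching.

Now let $(G,f',g')$ be any labelling whose exceptional edges are all met by a set $S$ with $|S|<k(m-2)$. We show that it is soluble.

Suppose that $u,v\notin S$ and $f(u)=f(v)$. Some $(k-1)$-set disjoint from $S$ forms an ordinary edge with each of $u$ and $v$. Neither edge is exceptional for $(G,f',g')$, so $f'(u)=f'(v)$. Hence $f'=\varphi\circ f$ on $V\sm S$, for some map $\varphi:\Z_m\to G$.

Given $a,b\in\Z_m$, choose a $(k-2)$-set outside $S$ whose $f$-labels sum to $-1-a-b$. This is possible as $k\ge3$. It extends to an ordinary edge outside $S$ by adding vertices with $f$-labels $a$ and $b$, and also by adding vertices with $f$-labels $a+b$ and $0$. Therefore
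\[ \varphi(a)+\varphi(b)=\varphi(a+b)+\varphi(0), \]
so $\psi=\varphi-\varphi(0)$ is a homomorphism.

Any ordinary edge outside $S$ now gives $k\varphi(0)-\psi(1)=g'$. Also $|B\sm S|\ge k$, so there is an edge inside $B\sm S$, and this gives $k\varphi(0)=g'$. Thus $\psi=0$. It follows that every $k$-subset of $V\sm S$ has residue zero with respect to $(G,f',g')$.

Finally, the codegree bound allows us to choose greedily a matching $M$ that covers $S$. The set $V\sm V(M)$ is a disjoint union of $k$-subsets of $V\sm S$, so its residue is zero. Hence $(G,f',g')$ is soluble.
\end{proof}

Corollary~\ref{cor:match} is itself sharp for every $k$ and every value of $|\Sigma|/|K|$. Take the complete $k$-graph on $k(t+1)-1$ vertices, and give every edge the label $1\in\Z$. Then $\Sigma=\{0,\dots,t\}$ and $K=\{0\}$, and any set meeting all edges has at least $kt$ vertices.

Moreover, the edges in the corollary cannot always be taken to form a matching. For $k\ge3$, let the edges be the rows and columns of a $k\times k$ grid. Label the rows by $(1,0)$ and the columns by $(0,1)$ in $\Z_2^2$. Then $|\Sigma|=3$ and $K=\{0\}$. A row and a column together meet all edges, but no matching of size at most two does so.

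\section{Concluding remarks}\label{sec:conc}

\subsection{Running time}
The decision procedure of~\cite{KKM} examines every candidate for the set of vertices that covers the exceptional edges. By Theorem~\ref{thm:conj}, there are only $O(n^{k(k-3)})$ candidates to consider. With no other change, its running time falls from $O(n^{3k^2-8k})$ to $O(n^{2k^2-5k})$. The running time of the algorithm in~\cite{KKM} for finding a perfect matching falls from $O(n^{3k^2-7k+1})$ to $O(n^{2k^2-4k+1})$.

\subsection{Multipartite analogues and other lattices}
The proof of Lemma~\ref{lem:quot} uses only that residues are additive and lie in a finite group. So it applies to any partition of the vertices into $d$ parts and any lattices $L\sub\Lambda\sub\Z^d$ with $\Lambda/L$ finite, provided that $\Lambda$ contains the index vectors of $V$ and of all edges. Here the \emph{index vector} of a set lists the sizes of its intersections with the parts.

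Suppose that no matching leaves an uncovered set with index vector in $L$. Then the same is true of some lattice $L'$ with $L\sub L'\sub\Lambda$, for which at most $k(|\Lambda/L'|-2)$ vertices meet all edges with index vector outside $L'$. In particular, the factor $2$ can also be removed from the multipartite characterisation stated as \cite[Theorem 10.2]{KKM}, as was conjectured there. The same observation applies to lattice criteria for tilings, by regarding the copies of the tile as edges.

\subsection{Dependence on the group}
The examples in Construction~\ref{con} use cyclic groups. For a finite abelian group $G$, let $t(G)$ be the least number of elements that always suffices in Theorem~\ref{thm:kneser} when the labels lie in $G$. We have shown that $t(G)\le|G|-2$ for every non-trivial $G$, with equality when $G$ is cyclic.

On the other hand, take $\Delta$ to consist of all subsequences of a longest zero-sum-free sequence in $G$. Its set of sums is all of $G$, but deleting one term leaves a sequence whose sums miss an element of $G$. This suggests comparing $t(G)$ with the Davenport constant of $G$, which is far smaller than $|G|$ for groups of large rank. We do not know the order of magnitude of $t(G)$ in general.

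\end{document}
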